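\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spectral delocalization and permuted lacunary series]{Spectral delocalization and permutation-invariant limit theorems for lacunary series of polynomial growth}
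\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\gamma>2$ we construct integers $n_k\asymp k^\gamma$ such that, for every centered periodic function $f$ of bounded variation, the sequence $f(n_kx)$ satisfies the central limit theorem and the law of the iterated logarithm after every permutation of its terms. This answers a question of Aistleitner, Berkes and Tichy, whose examples grow faster than every polynomial. The exponent $2$ is optimal: if $n_k=o(k^2\log k)$, some permutation destroys both limit theorems for the cosine.

For all subsequences of a random set of any polynomial sparsity, we show that the two permutation-invariant limit theorems for the cosine are equivalent, and that they hold exactly under a spectral delocalization condition: sums of two frequencies do not concentrate away from zero. High moments diverge at polynomial growth. We therefore estimate characteristic functions directly, with a polynomial error that is uniform over all coefficients and phases.
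\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dilates of a periodic function along a sparse sequence of integers are a classical example of dependent random variables that obey the limit theorems of independent ones, see e.g. \cite{Kac,SZ,EG}. An i.i.d. sequence keeps its law when it is reordered. Fukuyama \cite{Fuk09} found that the limit behavior of a lacunary sequence can change under reordering, and Aistleitner, Berkes and Tichy \cite{ABT1,ABT2,ABT3,ABT4} studied when it does not.

Let $A=\{n_1<n_2<\cdots\}\subseteq\N$ and let $f$ be a real function on $\T=\R/\Z$ with bounded variation and mean zero. For a permutation $\sigma$ of $\N$, set
\[
F_N^\sigma(x):=\sum_{k=1}^Nf(n_{\sigma(k)}x),
\]
where $x$ is uniform on $\T$. We are concerned with the statements
\begin{gather}
N^{-1/2}F_N^\sigma\overset{\rm law}{\longrightarrow}\mathcal N(0,\|f\|_2^2),\tag{CLT}\label{CLT}\\
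\limsup_{N\to\infty}\frac{F_N^\sigma(x)}{\sqrt{2N\log\log N}}=\|f\|_2\quad\text{for a.e. }x.\tag{LIL}\label{LIL}
\end{gather}
Either is called \emph{permutation-invariant} if it holds for every $\sigma$. The following problem is raised in \cite[end of Section 1]{ABT1}, \cite[end of Section 2]{ABT2} and \cite{ABT3}.

\begin{quote}
\emph{Does some sequence of polynomial growth satisfy the permutation-invariant central limit theorem, or the permutation-invariant law of the iterated logarithm?}
\end{quote}

We answer both parts affirmatively and find the critical growth exponent. For $0<b<1$, let $\Lambda_b$ be the random set containing each $n\in\N$ independently with probability $(n+1)^{-b}$. By the strong law of large numbers, its $k$-th element is almost surely asymptotic to $(k/\gamma)^\gamma$, where $\gamma=1/(1-b)$. We work in two regimes:
\begin{enumerate}[label=\textbf{\alph*)},leftmargin=2em]
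\item\label{ra} $f(x)=\cos2\pi x$, and $A$ is an arbitrary infinite subset of $\Lambda_b$, with $0<b<1$;
\item\label{rb} $f$ is an arbitrary centered function of bounded variation, and $A=\Lambda_b$, with $1/2<b<1$.
\end{enumerate}

\medskip\noindent\textbf{Some notation.}
Integrals without a domain are over $\T$, and $\widehat H(\nu)=\int H(x)e^{-2\pi i\nu x}dx$. The class $\mathcal V$ consists of the real centered functions with total variation at most $1$. They satisfy $\|f\|_\infty\le1$ and $|\widehat f(j)|\le1/|j|$. The class $\mathcal P_d$ consists of the real centered trigonometric polynomials $p$ of degree at most $d$ with $\|p\|_\infty\le1$. Coefficient vectors are real and finitely supported, and are multiplied coordinatewise. For $A\subseteq\N$ we put
\[
r_A(\nu):=\#\{(\lambda,\lambda')\in(A\cup-A)^2:\lambda+\lambda'=\nu\},\qquad g(A):=\sup_{\nu\ne0}r_A(\nu).
\]

\subsection{Motivations}

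Polynomial growth is the point at which the method of moments stops working. If $n_N\le CN^\gamma$, then $\sum_{k\le N}\cos2\pi n_kx\ge N/2$ on an interval of length $cN^{-\gamma}$. After normalization, all absolute moments of order greater than $2\gamma$ therefore diverge. The Diophantine conditions of \cite{ABT1,ABT2} make every moment converge, so they cannot hold for such a sequence.

We replace them by an idea of Maini \cite{Maini}. Let $\Sigma_r$ be the sum of $r$ independent frequencies drawn from the spectral measure of a stationary Gaussian field on a torus. By \cite[Theorem 1.2]{Maini}, the Fourier coefficient at $z$ of the $q$-th Hermite polynomial of the field is asymptotically Gaussian exactly when, conditionally on $\Sigma_q=z$, none of $\Sigma_1,\dots,\Sigma_{q-1}$ concentrates. Gaussian behavior is thus decided by the largest atoms of convolution powers. Our sums are not built on a Gaussian field, so that theorem does not apply to them. We show that its principle does, and that inside a random set it is enough to examine $\Sigma_2$.

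\subsection{Main results and interpretation in regimes \ref{ra} and \ref{rb}}

Let $G_N$ be the uniform probability on $\{\pm n_{\sigma(1)},\dots,\pm n_{\sigma(N)}\}$, and let $\Sigma_1,\dots,\Sigma_4$ be the partial sums of four independent samples from $G_N$. Given $\Sigma_4=0$, the symmetry of $G_N$ favors the value $\Sigma_2=0$. We say that \emph{spectral delocalization} holds along $\sigma$ if every other value is negligible in comparison.

\medskip\noindent\textbf{Conditional formulation.} As $N\to\infty$,
\[
\sup_{\nu\ne0}\PP(\Sigma_2=\nu\mid\Sigma_4=0)=o\big(\PP(\Sigma_2=0\mid\Sigma_4=0)\big).
\]

\noindent\textbf{Convolution formulation.} With $A_N=\{n_{\sigma(1)},\dots,n_{\sigma(N)}\}$,
\begin{equation}\label{deloc}
\sup_{\nu\ne0}\frac{G_N^{*2}(\{\nu\})}{G_N^{*2}(\{0\})}=\frac{g(A_N)}{2N}\longrightarrow0.
\end{equation}
The two agree because $\PP(\Sigma_2=\nu,\Sigma_4=0)=G_N^{*2}(\{\nu\})^2$.

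\begin{theorem}\label{thmA}
Let $0<b<1$ and $f(x)=\cos2\pi x$. Almost surely, for every infinite $A\subseteq\Lambda_b$ the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \eqref{CLT} holds for every permutation;
\item \eqref{LIL} holds for every permutation;
\item spectral delocalization holds along every permutation;
\item $g(A)<\infty$.
\end{enumerate}
Moreover, spectral delocalization along a given permutation implies \eqref{CLT} for that permutation.
\end{theorem}

In regime \ref{rb} delocalization is automatic.

\begin{theorem}\label{thmB}
Let $1/2<b<1$. Almost surely, $A=\Lambda_b$ satisfies \eqref{CLT} and \eqref{LIL} for every centered $f$ of bounded variation and every permutation $\sigma$.
\end{theorem}

In both theorems the permutation may be chosen after $\Lambda_b$ has been revealed. This is the main difficulty, since a permutation can bring forward any structured part of the random set.

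\begin{corollary}[Critical exponent]\label{corC}
For every $\gamma>2$ there is an increasing sequence of integers $n_k\asymp k^\gamma$ for which \eqref{CLT} and \eqref{LIL} are permutation-invariant for all centered $f$ of bounded variation. For every increasing sequence with $n_k=o(k^2\log k)$, there is a permutation for which both fail when $f(x)=\cos2\pi x$.
\end{corollary}

\begin{remark}
The sequences we obtain are not explicit, and we do not decide whether some growth rate $k^{2+o(1)}$ is possible.
\end{remark}

Both theorems come from one estimate, Theorem \ref{main}. Following Salem and Zygmund \cite{SZ}, we compare the characteristic function with the mean of a bounded Riesz product. The influence of a frequency $n$ on this mean is a Fourier functional, probed at $n$, of the remaining factors. Delocalization allows us to compute these functionals from a small random sample of the frequencies. Since a small part of a random set cannot predict the rest of it, most influences are negligible. We can then delete half of the spectrum, measured by description length, and repeat.

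The sampling step is in the spirit of Maurey's empirical method and of \cite{CS}. The union bound over small samples is modeled on the container method \cite{BMS,ST} and on the entropy argument of Bourgain \cite{Bou}.

\subsection{Organization of the paper}
Sections \ref{secA} and \ref{secB} discuss earlier work and consequences in the two regimes. Section \ref{secP} contains elementary estimates. The general criterion is stated in Section \ref{secM} and proved in Section \ref{secProofs}, where Theorems \ref{thmA} and \ref{thmB} are deduced from it. Appendix \ref{app} passes from characteristic functions to the law of the iterated logarithm.

\section{Consequences in the regime \ref{ra}: previous results and critical growth}\label{secA}

\subsection{Concentration as an obstruction}
Under the Hadamard condition $n_{k+1}/n_k\ge q>1$, cosine sums satisfy \eqref{CLT} and \eqref{LIL} \cite{SZ,EG}, and do so after every permutation \cite[Theorem 2.1]{ABT2}. No condition $n_{k+1}/n_k\ge1+\eps_k$ with $\eps_k\to0$ guarantees this \cite[Theorem 1]{ABT1}. For the increasing order alone, random constructions give a central limit theorem with very small gaps \cite{Ber,Fuk11}.

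The next proposition gives the necessity part of Theorem \ref{thmA} and holds for every set of integers. Its mechanism is that of the Erd\H os--Fortet example, see \cite{ABT2}.

\begin{proposition}\label{nec}
Let $A\subseteq\N$ satisfy $g(A)=\infty$, and let $f(x)=\cos2\pi x$. There is a permutation for which \eqref{CLT}, \eqref{LIL} and \eqref{deloc} all fail.
\end{proposition}

\begin{proof}
By assumption, the sets $B_\nu=\{m\in A:|m-\nu|\in A\}$, $\nu\ge1$, have unbounded cardinalities. Given integers $N,h\ge2$, take $\nu$ with $|B_\nu|>(2h+1)^{N+2}$. Choose successively $m_1,\dots,m_N\in B_\nu$ so that
\[
|c_0\nu+c_1m_1+\dots+c_lm_l|>h\qquad\text{for all integers }|c_i|\le h\text{ with }c_l\ne0,\quad1\le l\le N.
\]
This is possible because each step excludes at most $(2h+1)^{N+2}$ values. The $2N$ integers $m_l$ and $m_l^*=|m_l-\nu|$ are then distinct and larger than $h$.

For fixed $N$ and $h\to\infty$, Weyl's criterion shows that $(\nu x,m_1x,\dots,m_Nx)$ converges in law to a vector $(y,u_1,\dots,u_N)$ of independent uniform variables. Hence the sums $\sum_{l\le k}(\cos2\pi m_lx+\cos2\pi m_l^*x)$, $k\le N$, converge jointly in law to
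\[
Z_k=2\cos(\pi y)\sum_{l\le k}\cos(2\pi u_l-\pi y).
\]
Conditionally on $y$ these are sums of i.i.d. variables. Thus $Z_k/\sqrt{2k}$ converges in law to $\cos(\pi y)Y$, with $Y$ an independent standard Gaussian. This limit is not Gaussian, as its second and fourth moments are $1/2$ and $9/8$. Also
\[
\limsup_{k\to\infty}\frac{Z_k}{\sqrt{2k\log\log k}}=\sqrt2\,|\cos\pi y|,
\]
which exceeds $6/5$ with probability at least $1/3$.

We list $A$ in stages, starting with its first ten elements. Suppose $P$ elements have been listed. Choose $N\ge P^4$ so that the open event
\[
\Big\{Z_k-P>\tfrac65\sqrt{(2k+P)\log\log(2k+P)}\ \text{ for some }k\le N\Big\}
\]
has probability greater than $1/4$. Choose $h$ larger than all listed elements and so large that two things hold: the corresponding event for the actual sums has probability greater than $1/4$, and the full sum divided by $\sqrt{2N}$ is within L\'evy distance $1/N$ of $Z_N/\sqrt{2N}$. Append $m_1,m_1^*,\dots,m_N,m_N^*$, and then the least element of $A$ not yet listed.

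This defines a permutation. At the times $P+2N$, the normalized sums converge in law to $\cos(\pi y)Y$, and $g(A_{P+2N})\ge N$. By Fatou's lemma, the upper limit in \eqref{LIL} is at least $\frac65\|f\|_2$ on a set of measure at least $1/4$.
\end{proof}

\subsection{The exponent two}

\begin{proof}[Proof of Corollary \ref{corC}]
The first assertion is Theorem \ref{thmB} with $b=1-1/\gamma$. For the second it suffices, by Proposition \ref{nec}, to show that $g(A)=\infty$. This is Erd\H os's argument for infinite Sidon sequences \cite[Chapter II]{HR}, which we recall.

Suppose $g=g(A)<\infty$, and let $D_l=|A\cap((l-1)H,lH]|$. Counting differences smaller than $H$ gives $\sum_l\binom{D_l}2\le gH$, so $\sum_{l\le H}D_l^2\le(4g+1)H$. By Cauchy--Schwarz,
\[
\sum_{l\le H}D_l\,l^{-1/2}=O\big(\sqrt{H\log H}\big).
\]
If $n_k=o(k^2\log k)$, then for any fixed $\omega$ we have $|A\cap[1,y]|\ge\omega\sqrt{y/\log y}$ for large $y$. Summation by parts bounds the same sum below by $c\,\omega\sqrt{H/\log H}\sum_{l<H}1/l$, with $c>0$ absolute. For large $\omega$ this is a contradiction.
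\end{proof}

\section{Consequences in the regime \ref{rb}: previous results and weighted sums}\label{secB}

For general $f$, even Hadamard gaps must be supplemented by a Diophantine condition \cite{ABT2}. Below exponential growth, permutation invariance was proved for Hardy--Littlewood--P\'olya sequences in \cite{ABT4}. The slowest previous examples known to us are the random sequences of \cite[Theorem 3]{ABT1}. They grow like $k^{\omega_k}$, with $\omega_k\to\infty$ for \eqref{CLT} and with $\omega_k$ at least a power of $\log k$ for \eqref{LIL}. Theorem \ref{thmB} replaces $\omega_k$ by any constant greater than $2$. It rests on the following uniform estimate.

\begin{theorem}\label{unif}
Let $1/2<b<1$. Almost surely there is $C<\infty$ such that, for all $f\in\mathcal V$, all coefficient vectors $a$ supported in $\Lambda_b$ and all phases $\phi_n\in\T$,
\[
\Big|\int\exp\Big(i\sum_na_nf(nx+\phi_n)\Big)dx-e^{-\|f\|_2^2\|a\|_2^2/2}\Big|\le Ce^{C\|a\|_2^2}\,\|a\|_\infty^{b/256}.
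\]
\end{theorem}

L\'evy's continuity theorem turns this into a weighted central limit theorem, under the same negligibility condition as for independent variables.

\begin{corollary}
Let $1/2<b<1$. Almost surely, for every $f\in\mathcal V$, all phases, and every sequence of vectors $a^N$ supported in $\Lambda_b$ with $\|a^N\|_2=1$ and $\|a^N\|_\infty\to0$,
\[
\sum_na^N_nf(nx+\phi^N_n)\overset{\rm law}{\longrightarrow}\mathcal N(0,\|f\|_2^2).
\]
\end{corollary}

Bourgain's $\Lambda(p)$ theorem \cite{Bou} (see \cite{BIK} for a recent proof) also concerns all polynomials on a random set at once. It controls their $L^p$ norms up to constants, while the corollary identifies their distribution when the coefficients are small.

The polynomial error in Theorem \ref{unif} is what gives access to \eqref{LIL}. The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{transfer}
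Let $m_1,m_2,\dots$ be distinct positive integers with $g(\{m_k\}_{k\ge1})<\infty$, and let $f$ be centered and of bounded variation. Suppose that, for some $c,C>0$ and all coefficient vectors $a$,
\begin{equation}\label{hyp}
\Big|\int\exp\Big(i\sum_ka_kf(m_kx)\Big)dx-e^{-\|f\|_2^2\|a\|_2^2/2}\Big|\le Ce^{C\|a\|_2^2}\|a\|_\infty^c.
\end{equation}
Then $\sum_{k\le N}f(m_kx)$ satisfies \eqref{CLT} and \eqref{LIL}.
\end{proposition}

\section{Preliminaries}\label{secP}

Fix $p\in\mathcal P_d$ and phases $\phi_n$, and write $\varphi_n(x)=p(nx+\phi_n)$.

\subsection{Bessel inequalities}
Let $H\in L^2(\T)$. Since $\sum_j|\widehat p(j)|^2\le1$, Cauchy--Schwarz gives
\begin{equation}\label{CS}
\Big|\int\varphi_nH\Big|^2\le\sum_{0<|j|\le d}|\widehat H(jn)|^2,\qquad
\Big|\int\varphi_n\varphi_lH\Big|^2\le\sum_{0<|j|,|j'|\le d}|\widehat H(jn+j'l)|^2.
\end{equation}
An integer equals $jn$ for at most $d$ pairs with $n\ge1$ and $0<|j|\le d$. This gives the first of the following bounds, and the second follows by duality:
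\begin{equation}\label{bessel}
\sum_{n\ge1}\Big|\int\varphi_nH\Big|^2\le d\|H\|_2^2,\qquad\Big\|\sum_nc_n\varphi_n\Big\|_2\le\sqrt d\,\|c\|_2.
\end{equation}

\subsection{Riesz products}
For a coefficient vector $c$, set
\[
W(c):=\prod_n(1+ic_n\varphi_n).
\]
A superscript $(n)$ or $(n,l)$ means that the indicated factors are omitted. Every factor has modulus at least $1$, and $\|W(c)\|_\infty\le e^{\|c\|_2^2/2}$.

\begin{lemma}\label{riesz}
\textnormal{(i)} If $\|c\|_2,\|c'\|_2\le\rho$, then $\|W(c)-W(c')\|_2\le(\sqrt d+\rho)e^{\rho^2/2}\|c-c'\|_2$.

\textnormal{(ii)} Let $F=\sum a_n\varphi_n$, $R=\|a\|_2$, $\eta=\|a\|_\infty\le1$ and $v=\|p\|_2^2R^2$. Then
\[
\|e^{iF}-e^{-v/2}W(a)\|_2\le3d\,\eta\,e^{2R^2}.
\]
\end{lemma}

\begin{proof}
(i) Let $h=c'-c$. At a point $c''$ of the segment from $c$ to $c'$, the derivative of $W$ in the direction $h$ is
\[
W(c'')\sum_n\frac{ih_n\varphi_n}{1+ic_n''\varphi_n}.
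\]
The sum differs from $i\sum h_n\varphi_n$ by at most $\sum|h_nc_n''|\le\rho\|h\|_2$. Now use \eqref{bessel}.

(ii) For real $y$ we have $|\log(1+iy)-iy-y^2/2|\le|y|^3/3$. Put $V=\sum a_n^2\varphi_n^2\in[0,R^2]$. Then $e^{-v/2}W(a)=e^{iF+z}$, where $|z|\le|V-v|/2+\eta R^2/3\le R^2$. Expanding $p^2$ in its at most $4d$ non-constant harmonics gives $\|V-v\|_2\le4d(\sum a_n^4)^{1/2}\le4d\eta R$. We conclude with $|e^z-1|\le|z|e^{|z|}$.
\end{proof}

We shall use the Efron--Stein inequality \cite{ES} in the following form. If $\Phi$ is a complex polynomial that is affine in each variable, and $\xi_l$ are independent bounded real variables, then
\begin{equation}\label{ES}
\E|\Phi(\xi)-\Phi(\E\xi)|^2\le\sum_l\Var(\xi_l)\,\E|\partial_l\Phi(\xi)|^2.
\end{equation}

\section{Main result in the general setting}\label{secM}

We measure the description length of an integer by its \emph{cost} $w(n):=2\log(n+1)$, and put $w(S)=\sum_{n\in S}w(n)$. Note that $w(n)\ge1$ and $\sum_ne^{-w(n)}\le1$.

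Fix $0<\alpha\le1/2$. For an integer $M\ge1$, let $\mathcal R_M$ be the class of all products
\[
H(x)=\prod_{n\in S}\big(1+ic_np(nx+\phi_n)\big)
\]
with $S\subseteq\N$, $w(S)\le M$, $c_n\in[-1,1]$, $\phi_n\in\T$, $p\in\mathcal P_d$ for some $d\le M^\alpha$, and $\|H\|_\infty^2\le M^\alpha$. With $M$ understood, we write
\[
\pi_n(H):=\sum_{0<|j|\le M^\alpha}|\widehat H(jn)|^2.
\]
Our assumption on the ambient set says that a product of cost $M$ can locate only a part of it of cost $O(M)$.

\begin{condition}[Incompressibility]\label{inc}
The set $\Lambda\subseteq\N$ has the following property for some $K\ge1$. For every $M\ge1$ and $H\in\mathcal R_M$ there is $\mathcal E\subseteq\N$ with
\[
w(\mathcal E)\le KM,\qquad\sum_{n\in\Lambda\setminus\mathcal E}\pi_n(H)\le KM^{-2\alpha}.
\]
\end{condition}

\begin{proposition}\label{random}
For $0<b<1$, the set $\Lambda_b$ almost surely satisfies Condition \ref{inc} with $\alpha=b/32$.
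\end{proposition}

The next quantity is the weighted form of the ratio \eqref{deloc}.

\begin{definition}[Spectral concentration]
For a coefficient vector $a$ with support $S_0$, let
\[
\Theta_d(a):=\sup_{\nu\in\Z}\sum_{l\in S_0}a_l^2\,\#\big\{(n,j,j'):n\in S_0\setminus\{l\},\ 0<|j|,|j'|\le d,\ jn+j'l=\nu\big\}.
\]
\end{definition}

When $d=1$ the value $\nu=0$ contributes nothing, so that
\begin{equation}\label{theta1}
\Theta_1(a)\le\|a\|_\infty^2\,g(\supp a).
\end{equation}

\begin{theorem}[Spectral criterion]\label{main}
Let $\Lambda$ satisfy Condition \ref{inc}. There is $C=C(\alpha,K)$ such that, for all $d\ge1$, all $p\in\mathcal P_d$, all phases and all coefficient vectors $a$ supported in $\Lambda$,
\[
\Big|\int\exp\Big(i\sum_na_np(nx+\phi_n)\Big)dx-e^{-\|p\|_2^2\|a\|_2^2/2}\Big|\le Cd\,e^{C\|a\|_2^2}\Big(\|a\|_\infty^\alpha+\Theta_d(a)^{1/6}\Big).
\]
\end{theorem}

\section{Proofs}\label{secProofs}

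\subsection{Proof of the main result}
Let $a\ne0$, and write
\[
S_0=\supp a,\quad R=\|a\|_2,\quad\eta=\|a\|_\infty,\quad\Theta=\Theta_d(a),\quad s=\frac1{20(1+K)}.
\]
In this subsection $X\lesssim Y$ means $X\le Ce^{CR^2}Y$ with $C=C(\alpha,K)$. The left side in Theorem \ref{main} is at most $2$, so we may assume that
\begin{equation}\label{small}
\Theta\le1,\qquad\max\big(d,e^{R^2/s^2}\big)\le(s/\eta)^\alpha.
\end{equation}
In particular $\eta\le s$. For $l\in S_0$ and $U\in L^2(\T)$, define the non-negative quadratic form
\[
q_l(U):=\sum_{n\in S_0\setminus\{l\}}\Big|\int\varphi_n\varphi_lU\Big|^2.
\]
By \eqref{bessel} applied to $\varphi_lU$, and by \eqref{CS},
\begin{equation}\label{q}
q_l(U)\le d\|U\|_2^2,\qquad\sum_{l\in S_0}a_l^2q_l(U)\le\Theta\|U\|_2^2.
\end{equation}
Delocalization enters the proof through the second inequality.

\begin{lemma}[Halving the spectrum]\label{half}
Let $c$ be a vector with $|c_n|\le|a_n|$ for all $n$, whose support $S$ has cost $M=w(S)>1/\eta$. Let $T\subseteq S$ satisfy $w(S\setminus T)\le sM$, and let $\mu\ge\sum_{n\in T}a_n^2$. Put
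\[
\Omega:=\max_\tau\sum_{l\in T}a_l^2q_l\big(W(\tau c)\big),\qquad\delta:=\frac{12\,\Omega}s+2K(sM)^{-2\alpha},
\]
where $\tau\in[0,1/s]^S$ equals $1$ outside $T$. Then there is $t\in[0,1]^S$ such that
\[
w(\supp tc)\le M/2,\qquad\Big|\int W(tc)-\int W(c)\Big|\le4\sqrt{\mu\delta}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $t$.} Let $\zeta=4\sqrt{\mu\delta}>0$. Among the vectors $t\in[0,1]^S$ equal to $1$ outside $T$, choose one that minimizes
\[
\Big|\int W(tc)-\int W(c)\Big|+\frac\zeta M\sum_{n\in T}t_nw(n).
\]
Comparison with $t\equiv1$ shows that the first term is at most $\zeta$, as required.

The integral $\int W(tc)$ is affine in $t_n$ with slope $ic_ny_n$, where
\[
y_n:=\int\varphi_nW^{(n)}(tc).
\]
Decreasing a positive coordinate cannot lower the minimum. Hence
\begin{equation}\label{infl}
|a_ny_n|\ge\zeta\,w(n)/M\qquad\text{for every }n\in T\text{ with }t_n>0.
\end{equation}

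\emph{Step 2: sampling.} Let $\xi_l$, $l\in T$, be independent, equal to $1/s$ with probability $s$ and to $0$ otherwise. Set $\xi_l=1$ outside $T$, and
\[
U:=W(\xi tc),\qquad Y_n:=\int\varphi_nU^{(n)}.
\]
Since $\E\xi_l=1$, inequality \eqref{ES} gives, for $n\in T$,
\[
\E|Y_n-y_n|^2\le\frac{1-s}s\sum_{l\in T\setminus\{n\}}a_l^2\,\E\Big|\int\varphi_n\varphi_lU^{(n,l)}\Big|^2.
\]
The product $U^{(n,l)}$ is independent of $(\xi_n,\xi_l)$, and it equals $U$ on the event $\xi_n=\xi_l=0$. We may therefore replace it by $U$ at the price of a factor $(1-s)^{-2}$. Summing over $n$,
\[
\E\sum_{n\in T}|Y_n-y_n|^2\le\frac2s\,\E\sum_{l\in T}a_l^2q_l(U)\le\frac{2\Omega}s.
\]
The sample $J=\{l\in T:\xi_l\ne0\}$ has expected cost at most $sM$. By Markov's inequality we can fix a realization with
\begin{equation}\label{real}
w(J)\le3sM,\qquad\sum_{n\in T}|Y_n-y_n|^2\le6\Omega/s.
\end{equation}

\emph{Step 3: incompressibility.} Let $M'=\lceil4sM\rceil$. As $sM>s/\eta\ge1$, we have $s/\eta\le M'\le5sM$. The non-trivial factors of $U$ are indexed by a subset of $(S\setminus T)\cup J$, which has cost at most $M'$. Their coefficients are at most $\eta/s\le1$ in modulus, and $\|U\|_\infty^2\le e^{R^2/s^2}$. By \eqref{small}, $U\in\mathcal R_{M'}$ and $d\le(M')^\alpha$. Condition \ref{inc} and \eqref{CS} give a set $\mathcal E$ with
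\[
w(\mathcal E)\le5KsM,\qquad\sum_{n\in T\setminus\mathcal E}\Big|\int\varphi_nU\Big|^2\le K(sM)^{-2\alpha}.
\]

Let $T'=\{n\in T\setminus(\mathcal E\cup J):t_n>0\}$. For $n\in T'$ we have $U^{(n)}=U$, so \eqref{real} yields $\sum_{n\in T'}|y_n|^2\le\delta$. By \eqref{infl} and Cauchy--Schwarz,
\[
\frac{\zeta\,w(T')}M\le\sum_{n\in T'}|a_ny_n|\le\sqrt{\mu\delta}=\frac\zeta4.
\]
The support of $tc$ lies in $(S\setminus T)\cup J\cup\mathcal E\cup T'$. Its cost is thus at most $(4+5K)sM+M/4\le M/2$.
\end{proof}

The number of halvings needed is not bounded in terms of $\eta$ and $R$, because the frequencies can be arbitrarily large and numerous. The remaining task is to sum the errors regardless of this number.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the iteration.} Start from $c^0=a$. Given $c^m$, let $S_m=\supp c^m$ and $M_m=w(S_m)$. If $M_m\le1/\eta$, stop and set $m_*=m$. Otherwise let $\rho_m$ be the least number such that
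\[
T_m:=\{n\in S_m:a_n^2\le\rho_mw(n)\}\quad\text{satisfies}\quad w(S_m\setminus T_m)\le sM_m.
\]
Apply Lemma \ref{half} to $c^m$ with $T=T_m$ and $\mu=\mu_m:=\rho_mM_m$, and put $c^{m+1}=tc^m$. Denote the quantities of the lemma by $\Omega_m$ and $\delta_m$. Since $M_{m+1}\le M_m/2$, the process stops. We set $S_m=\emptyset$ for $m>m_*$. All sums over $m$ below run over $m<m_*$.

Let $\rho^*$ be the decreasing rearrangement on $(0,\infty)$ of $n\mapsto a_n^2/w(n)$ with respect to the measure $w$, so that $\int_0^\infty\rho^*=R^2$. By minimality of $\rho_m$, the set $\{n\in S_m:a_n^2\ge\rho_mw(n)\}$ has cost greater than $sM_m$. Hence $\rho^*\ge\rho_m$ on $(sM_m/2,sM_m)$. These intervals are disjoint, and therefore
\begin{equation}\label{summu}
\sum_m\mu_m\le2R^2/s.
\end{equation}

\emph{Step 2: the total sampling error.} We claim that
\begin{equation}\label{sumomega}
\sum_m\Omega_m\lesssim d^2\Theta^{1/3}.
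\end{equation}
By \eqref{q} this is clear if $\Theta=0$. Otherwise let $\kappa=\Theta^{1/3}\le1$ and $D=\lceil1/\kappa\rceil$, so that $2^{-D}\le\kappa$. Let $U_m=W(\tau^mc^m)$ attain the maximum defining $\Omega_m$. Then $\|U_m\|_2\lesssim1$.

By \eqref{summu}, the number of indices with $\mu_m>\kappa$ is $\lesssim1/\kappa$. By \eqref{q}, their total contribution is $\lesssim\Theta/\kappa$.

Divide the other indices into groups according to the value of $\lfloor\|c^m\|_2^2/\kappa\rfloor$. The number of groups is $\lesssim1/\kappa$. Each step multiplies the coordinates by numbers in $[0,1]$, so for $m<m'$ in the same group
\[
\|c^m-c^{m'}\|_2^2\le\|c^m\|_2^2-\|c^{m'}\|_2^2\le\kappa.
\]
Moreover $\|\tau^mc^m-c^m\|_2^2\le\mu_m/s^2\le\kappa/s^2$. Fix a group and an index $m_0$ in it, and let $H=W(c^{m_0})$. Lemma \ref{riesz}(i) gives $\|U_m-H\|_2^2\lesssim d\kappa$ throughout the group. By the first inequality in \eqref{q},
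\[
\Omega_m\lesssim\sum_{l\in T_m}a_l^2q_l(H)+d^2\kappa\mu_m.
\]
The part of the sum over $T_m\cap S_{m+D}$ is $\lesssim d\kappa\mu_m$, because
\[
\sum_{l\in T_m\cap S_{m+D}}a_l^2\le\rho_m\,w(S_{m+D})\le2^{-D}\mu_m.
\]
The sets $S_m$ decrease, so each $l$ lies in $T_m\setminus S_{m+D}$ for at most $D$ values of $m$. By the second inequality in \eqref{q}, the remaining parts add up over the group to at most $D\Theta\|H\|_2^2\lesssim\Theta/\kappa$. Summing over the groups and using \eqref{summu}, we get $\sum_m\Omega_m\lesssim\Theta/\kappa^2+d^2\kappa$. This proves \eqref{sumomega}.

\emph{Step 3: conclusion.} For $m<m_*$ the costs $M_m$ exceed $1/\eta$ and decrease geometrically. Hence $\sum_m\delta_m\lesssim d^2\Theta^{1/3}+\eta^{2\alpha}$. Lemma \ref{half}, Cauchy--Schwarz and \eqref{summu} give
\[
\Big|\int W(a)-\int W(c^{m_*})\Big|\le4\sum_m\sqrt{\mu_m\delta_m}\lesssim d\,\Theta^{1/6}+\eta^\alpha.
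\]
The vector $c^{m_*}$ has at most $1/\eta$ non-zero coordinates, so $\|c^{m_*}\|_2^2\le\eta$. By Lemma \ref{riesz}(i) with $c'=0$, we have $|\int W(c^{m_*})-1|\lesssim\sqrt{d\eta}$. Thus
\[
\Big|\int W(a)-1\Big|\lesssim d\big(\Theta^{1/6}+\eta^\alpha\big),
\]
and Lemma \ref{riesz}(ii) completes the proof.
\end{proof}

\subsection{Proof of incompressibility for random sets}

\begin{proof}[Proof of Proposition \ref{random}]
\emph{Step 1: a net.} Fix $M$. An element of $\mathcal R_M$ is described by the set $S$, the numbers $c_n$ and $\phi_n\in[0,1)$ for $n\in S$, and the real and imaginary parts of $\widehat p(j)$ for $1\le j\le M^\alpha$. Divide $[-1,1]$ into $2M^5$ equal intervals. Put two descriptions in the same class if they have the same $S$ and their corresponding parameters lie in the same intervals.

The number of sets with $w(S)\le M$ is at most $e^M\prod_n(1+e^{-w(n)})\le e^{M+1}$. If $k=|S|\ge1$, then $k\le M$ and $k\log k\le2\log((k+1)!)\le M$. It follows that $k\log M=k\log k+k\log(M/k)\le2M$. Also $M^\alpha\log M\le2M$. Each $S$ thus gives at most $(2M^5)^{2k+2M^\alpha}\le e^{43M}$ classes, and there are at most $e^{45M}$ classes in all.

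Let $H,H'$ be in the same class. By Bernstein's inequality $\|p'\|_\infty\le2\pi M^\alpha$, so corresponding factors differ by at most $11M^{-4}$. There are at most $M$ factors, and all subproducts are bounded by $M^{\alpha/2}$. Telescoping gives $\|H-H'\|_\infty\le11M^{-2}$, whence
\begin{equation}\label{net}
\sum_n\pi_n(H-H')\le M^\alpha\|H-H'\|_2^2\le121M^{-2\alpha}.
\end{equation}
Choose one representative in each non-empty class.

\emph{Step 2: a fixed representative.} Let $H$ be a representative, so that $\sum_n\pi_n(H)\le M^{2\alpha}$. The set $\mathcal E_0=\{n:w(n)\le\frac12\log M\}$ has cost at most $M$. For $n\notin\mathcal E_0$, put
\[
x_n:=\min\big(w(n),\,M^{1+2\alpha}\pi_n(H)\big),\qquad X:=\sum_{n\in\Lambda_b\setminus\mathcal E_0}x_n.
\]
We have $\PP(n\in\Lambda_b)=e^{-bw(n)/2}$. Using $e^y-1\le ye^y$ and $4\alpha=b/8$,
\[
\E e^{bX/4}=\prod_{n\notin\mathcal E_0}\Big(1+e^{-bw(n)/2}\big(e^{bx_n/4}-1\big)\Big)\le\exp\Big(\sum_{n\notin\mathcal E_0}x_ne^{-bw(n)/4}\Big)\le\exp\big(M^{1+4\alpha-b/8}\big)=e^M.
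\]

\emph{Step 3: the union bound.} The probability that $X>K'M$ for some $M$ and some representative is at most $\sum_{M\ge1}e^{(46-bK'/4)M}$. This tends to $0$ as $K'\to\infty$. Almost surely, therefore, there is $K'$ with $X\le K'M$ in all cases. For a representative $H$, let
\[
\mathcal E=\mathcal E_0\cup\{n\in\Lambda_b\setminus\mathcal E_0:x_n=w(n)\}.
\]
Then $w(\mathcal E)\le(K'+1)M$ and $\sum_{n\in\Lambda_b\setminus\mathcal E}\pi_n(H)\le K'M^{-2\alpha}$. By \eqref{net}, the same set works for the whole class of $H$ with $K=2K'+242$.
\end{proof}

\subsection{Proof of the results in the two regimes}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume that $\Lambda_b$ satisfies Condition \ref{inc}, and apply Theorem \ref{main} with $d=1$ and $p(x)=\cos2\pi x$. For $a=tN^{-1/2}\mathbf 1_{A_N}$, inequality \eqref{theta1} gives $\Theta_1(a)\le t^2g(A_N)/N$. So \eqref{deloc} implies \eqref{CLT} by L\'evy's continuity theorem. This proves the last assertion, and shows that (iii) implies (i).

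Clearly (iv) implies (iii). Under (iv) we also have $\Theta_1(a)\le g(A)\|a\|_\infty^2$ for every $a$ supported in $A$. Then \eqref{hyp} holds for every ordering of $A$, and Proposition \ref{transfer} gives (ii). Finally, each of (i), (ii) and (iii) implies (iv) by Proposition \ref{nec}.
\end{proof}

In regime \ref{rb} we need delocalization for the higher harmonics and a bound for the Fourier tail of $f$. The first part of the next lemma adapts an argument of Erd\H os and R\'enyi \cite{ER}.

\begin{lemma}\label{dioph}
Let $1/2<b<1$. Almost surely there is $C<\infty$ such that, for all $d\ge1$ and all $a$ supported in $\Lambda_b$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item if $0<|j|,|j'|\le d$ and $\nu\in\Z$, the equation $jn+j'l=\nu$ has at most $Cd$ solutions with $n\ne l$ in $\Lambda_b$; in particular $g(\Lambda_b)<\infty$ and $\Theta_d(a)\le4Cd^3\|a\|_\infty^2$;
\item if $f\in\mathcal V$ and $f_d$ is its Fourier partial sum of degree $d$, then for all phases
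\[
\Big\|\sum_na_n(f-f_d)(nx+\phi_n)\Big\|_2\le Cd^{-1/4}\|a\|_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a solution, each of $n,l$ determines the other, and $\max(n,l)\ge|\nu|/(2d)$. Since $2b>1$, Cauchy--Schwarz bounds the expected number of solutions by
\[
u:=C_b(1+|\nu|/d)^{1/2-b}.
\]
A solution shares an entry with at most two others, so among any $3m$ solutions there are $m$ disjoint ones. By independence, $m$ disjoint solutions occur with probability at most $u^m/m!$. Take $m=m_0+d$, where $m_0(b-1/2)\ge2$. Summing over $\nu,j,j'$ and $d$, the probability that some equation has at least $3(m_0+d)$ solutions is at most
\[
\sum_{d\ge1}12d^3\frac{C_b^{m_0+d}}{(m_0+d)!}.
\]
This tends to $0$ as $m_0\to\infty$, which proves (i).

(ii) Let $h=f-f_d$, so that $\|h\|_2^2\le2/d$. Write $n=kn'$ and $l=kl'$ with $k=\gcd(n,l)$. The common frequencies of the two dilates are the multiples of $kn'l'$, and therefore
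\[
\Big|\int h(nx+\phi_n)h(lx+\phi_l)\,dx\Big|\le\min\Big(\frac2d,\frac4{n'l'}\Big)\le\frac3{\sqrt d}\cdot\frac{\gcd(n,l)}{\sqrt{nl}}.
\]
Expand the square, and bound $|a_na_l|$ by $\|a\|_2^2$ off the diagonal. It remains to note that
\[
\E\sum_{\substack{n,l\in\Lambda_b\\n\ne l}}\frac{\gcd(n,l)}{\sqrt{nl}}\le\sum_{k\ge1}k^{-2b}\Big(\sum_{n'\ge1}(n')^{-b-1/2}\Big)^2<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{unif} and \ref{thmB}]
Work on the almost sure event given by Proposition \ref{random} and Lemma \ref{dioph}, with $\alpha=b/32$. We may assume $0<\eta=\|a\|_\infty\le1$. Let $d=\lceil\eta^{-\alpha/2}\rceil$. The polynomial $f_d$ differs from the Fej\'er mean of $f$ of degree $d$ by at most $2$, so $f_d/3\in\mathcal P_d$.

Apply Theorem \ref{main} to $f_d/3$ and $3a$. By Lemma \ref{dioph}(i), the error is at most
\[
Ce^{C\|a\|_2^2}\,d\big(\eta^\alpha+d^{1/2}\eta^{1/3}\big)\le C'e^{C\|a\|_2^2}\eta^{\alpha/2}.
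\]
Replacing $f_d$ by $f$ changes the integral by at most $C\|a\|_2\,\eta^{\alpha/8}$, by Lemma \ref{dioph}(ii). It changes the Gaussian term by at most $\|a\|_2^2/d$. Since $\alpha/8=b/256$, Theorem \ref{unif} follows.

Thus \eqref{hyp} holds for every $f\in\mathcal V$ and every ordering of $\Lambda_b$, and $g(\Lambda_b)<\infty$. Proposition \ref{transfer} and a rescaling of $f$ give Theorem \ref{thmB}.
\end{proof}

\appendix

\section{From characteristic functions to the iterated logarithm}\label{app}

\begin{proof}[Proof of Proposition \ref{transfer}]
The central limit theorem follows from \eqref{hyp} by L\'evy's continuity theorem. For \eqref{LIL}, fix $\tau>0$ and let $Y_k$ be independent standard Gaussian variables, independent of $x$. For a finite non-empty set $I\subseteq\N$, put
\[
X_k=f(m_kx)+\tau Y_k,\qquad v=\|f\|_2^2+\tau^2,\qquad Z_I=\frac1{\sqrt{v|I|}}\sum_{k\in I}X_k.
\]
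We shall prove that, almost surely,
\begin{equation}\label{goal}
\limsup_{n\to\infty}\frac{X_1+\dots+X_n}{\sqrt{2vn\log\log n}}=1.
\end{equation}
By the classical law for $(Y_k)$ and Fubini's theorem, the upper limit in \eqref{LIL} is then within $\tau$ of $\sqrt v$ for a.e. $x$, and it suffices to let $\tau\to0$. Constants below may depend on $\tau$, $f$ and the sequence.

\emph{Step 1: Gaussian approximation.} Let $I,J$ be disjoint sets of size at least $\ell$. By \eqref{hyp}, the characteristic function of $(Z_I,Z_J)$ at $t\in\R^2$ differs from $e^{-|t|^2/2}$ by at most
\[
e^{-\tau^2|t|^2/(2v)}\min\big(2,\,Ce^{C|t|^2}\ell^{-c/2}\big).
\]
Use $\min(2,y)\le2y^\kappa$ with $\kappa>0$ small enough to make this bound integrable in $t$. By Fourier inversion, the density of $(Z_I,Z_J)$ differs from the standard Gaussian density $\psi$ by at most $C\ell^{-2\theta}$, for some $\theta\in(0,1)$. Therefore
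\begin{equation}\label{TV}
d_{\rm TV}\big((Z_I,Z_J),\mathcal N(0,\mathrm{Id}_2)\big)\le\int_{\R^2}\min(\psi,C\ell^{-2\theta})\le C'\ell^{-\theta}.
\end{equation}

\emph{Step 2: a fourth moment.} Since $g(\{m_k\})<\infty$, we have $\|\sum_{k\in I}e^{2\pi ijm_kx}\|_4\le C|I|^{1/2}$ for every $j\ne0$. Expand $f$ up to degree $|I|^4$ and use $|\widehat f(j)|\le C/|j|$. By Hausdorff--Young, the remainder of $f$ has $L^4$ norm $O(1/|I|)$. Hence
\begin{equation}\label{four}
\E Z_I^4\le C\log^4(2|I|).
\end{equation}

\emph{Step 3: the upper bound.} Fix $\eps\in(0,1)$ and an integer $q\ge2$. Let $N=2^m$ and $L=\sqrt{2\log m}$. For large $m$ consider the following events.
\begin{itemize}[leftmargin=1.5em]
\item $|Z_{[1,n']}|>(1+\eps)L$ for some multiple $n'\in[N/2,N]$ of $N2^{-q}$. By \eqref{TV}, this has probability at most $2^q(2m^{-(1+\eps)^2}+CN^{-\theta})$.
\item $|Z_I|>iL$ for some dyadic interval $I\subseteq[1,N]$ of length $N2^{-i}$, with $q<i\le\theta m/4$. By \eqref{TV}, this has probability at most $\sum_i2^i(2m^{-i^2}+CN^{-\theta/2})$.
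\item $|Z_I|>2^{3i/8}$ for some such interval with $\theta m/4<i\le m$. By \eqref{four}, this has probability at most $Cm^4\sum_i2^{-i/2}$.
\end{itemize}
All three bounds are summable in $m$, so almost surely none of the events occurs for large $m$. For $n\in[N/2,N]$, the interval $[1,n]$ is the disjoint union of some $[1,n']$ as above and at most one dyadic interval of each length $N2^{-i}$, $i>q$. Thus
\[
\frac{|X_1+\dots+X_n|}{\sqrt{vn}}\le(1+\eps)L+\sqrt2\sum_{i>q}\big(iL\,2^{-i/2}+2^{-i/8}\big).
\]
Letting $m\to\infty$, then $q\to\infty$ and $\eps\to0$, we obtain the upper bound in \eqref{goal}, also with absolute values.

\emph{Step 4: the lower bound.} Fix an integer $Q\ge2$, and let
\[
E_j=\big\{Z_{(Q^{j-1},Q^j]}>(1-\eps)\sqrt{2\log j}\big\}.
\]
By \eqref{TV}, $\PP(E_j)\ge j^{-1+\eps}$ for large $j$. Again by \eqref{TV}, the covariances of distinct events $E_j$ with $J<j\le2J$ are $O(Q^{-\theta J})$. The number of these events that occur therefore has mean tending to infinity, and variance at most its mean plus $o(1)$. By Chebyshev's inequality, at least one occurs with probability tending to $1$ as $J\to\infty$. Hence infinitely many $E_j$ occur almost surely.

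Combined with Step 3, this bounds the left side of \eqref{goal} below by $(1-\eps)\sqrt{1-1/Q}-Q^{-1/2}$. Letting $Q\to\infty$ and $\eps\to0$ completes the proof.
\end{proof}

\end{document}
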